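\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\title{CM points near finite rank subgroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\begin{abstract}
Buium and Poonen showed that a finite rank subgroup of an elliptic curve
contains only finitely many images of CM points of a modular curve. Their
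general theorem allows abelian varieties of any dimension and height
neighborhoods of the subgroup. We give a short proof of that theorem.
Apart from the Mordell-Lang plus Bogomolov theorem, which is a special
case of the statement, it uses only classical facts. The same proof works
for Shimura curves.
\end{abstract}

\maketitle

\section{Introduction}

The images of CM points on an abelian variety tend to be linearly
independent. Buium and Poonen~\cite{BP,BP1} proved a strong result of this
kind by comparing two equidistribution theorems. We recover their result
by an algebraic argument that uses one auxiliary prime.

\subsection{Modular curves}

Take $S=X_1(N)$ with $N\ge1$, and write $\CM\subset S(\Qbar)$ for the set
of non-cuspidal points whose elliptic curve has complex multiplication.
Suppose that a correspondence links $S$ to an elliptic curve $A$. The main
global result of~\cite{BP} says that the image of $\CM$ meets each finite
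rank subgroup $\Gamma\le A(\Qbar)$ in a finite set. In its strongest
form~\cite[Theorem~2.4]{BP}, the curve $A$ becomes an abelian variety, the
correspondence becomes any subvariety of $S\times A$, and points of small
height are added to $\Gamma$. This is the form proved here. The local
results of~\cite{BP}, and those on isogeny classes, are not considered.

\subsection{Shimura curves}

One may instead take for $S$ a connected Shimura curve $X^D(\mathcal U)$.
Here $D$ is an indefinite quaternion division algebra over $\Q$ with
maximal order $\OO_D$, and $\mathcal U$ is an open subgroup of
$(\OO_D\otimes\hat\Z)^\times$. The set $\CM$ then comes from the points of
the upper half plane $\mathcal H$ fixed by $K^\times$ for some imaginary
quadratic field $K\subset D$. In this setting~\cite[Theorem~2.8]{BP} treats
graphs of morphisms $S\to A$. Our argument makes no use of cusps, so it
applies to all subvarieties of $S\times A$.

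\subsection{Previous work}

The proof in~\cite{BP} starts from the Mordell-Lang plus Bogomolov theorem
of Poonen and Zhang~\cite{Poonen,Zhang2000} and from the growth of class
numbers. It then combines the equidistribution of almost division
points~\cite{Zhang2000} with that of CM points~\cite{Duke,Zhang2005}; the
latter rests on subconvexity and on the Brauer-Siegel theorem. The two
limit measures are compared near a cusp, by means of resolution of
singularities and a limit in a Hilbert scheme. We keep the two starting
ingredients and none of the others. We do apply the Poonen-Zhang theorem
to a product of two abelian varieties, so we need it even when $\dim A=1$.

Baldi~\cite{Baldi} adapted the method of~\cite{BP} to isogeny classes.
Pila and Tsimerman~\cite{PT} reproved the finiteness theorem for elliptic
curves, with a bound depending on $\Gamma$ only through its rank, using
o-minimal point counting and an Ax-Schanuel theorem. They note that they
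do not recover the version with points of small height. For related
results on Heegner points see~\cite{NS,Kuhne}, and for a common framework
for the Andr\'e-Oort and Mordell-Lang problems see~\cite{RY}.

Several ideas below are borrowed. From
Edixhoven~\cite[\S4 and Lemma~6.3]{Edixhoven} we take the use of a Hecke
correspondence joining a CM point to one of its conjugates, and the fact
that such a correspondence stays irreducible over covers of small degree.
He needs a small split prime, and assumes the generalized Riemann
hypothesis to find one. The point of the present proof is that one fixed
prime suffices, however it decomposes. Lemma~\ref{L:gap} is a known
analogue of a theorem of Bombieri and Zannier~\cite{BZ}; see
\cite{BakerPetsche,Kala} for quantitative versions. Bounding torsion over
ring class fields by means of an inert prime is familiar from the theory
of Heegner points. Inequality~\eqref{E:small} comes
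from~\cite{Poonen,Zhang2000}.

\subsection{Structure of the paper}

Section~\ref{S:statements} contains the statements and an outline of the
argument. Section~\ref{S:proofs} lists the results that we quote, proves
four lemmas, and deduces the theorem.

\section{Detailed exposition of the results}
\label{S:statements}

\subsection{Finiteness for CM points}

Varieties are over $\Qbar$ and are identified with their sets of
$\Qbar$-points. Let $A$ be an abelian variety, and let $h$ be the
N\'eron-Tate height of a symmetric ample line bundle on $A$. Translates of
abelian subvarieties are called {\em cosets}. Given a subgroup
$\Gamma\le A$ and $\epsilon>0$, put
\[
  \Gamma_\epsilon:=\Gamma+\{\,z\in A \mid h(z)\le\epsilon\,\}.
\]

\begin{theorem}
\label{T:main}
Let $S$ be $X_1(N)$ or $X^D(\mathcal U)$, let $\Gamma\le A$ have finite
rank, and let $X\subseteq S\times A$ be closed and irreducible. Suppose
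that $X\cap(\CM\times\Gamma_\epsilon)$ is Zariski dense in $X$ for all
$\epsilon>0$. Then $X$ is the product of a subvariety of $S$ and a coset
in $A$.
\end{theorem}

\begin{corollary}
\label{C:curves}
Let $S,A,\Gamma$ be as above, and let
$S\stackrel{\Pi}{\longleftarrow}Y\stackrel{\Phi}{\longrightarrow}A$ be
non-constant morphisms from an irreducible projective curve. Then
$\Phi(\Pi^{-1}(\CM))\cap\Gamma_\epsilon$ is finite for some $\epsilon>0$.
In particular, $\Phi(\Pi^{-1}(\CM))\cap\Gamma$ is finite.
\end{corollary}

\begin{proof}
The image of $Y$ in $S\times A$ is a curve that is not a product.
\end{proof}

The remaining statements of~\cite[\S2.1]{BP} follow from these two, either
directly or by noetherian induction.

\subsection{Strategy of proof}

One reduces to the case where $X$ is a hypersurface with finite
stabilizer. Fix a large prime $\ell$, and let $(s,a)$ be a sufficiently
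general point of $X\cap(\CM\times\Gamma_\epsilon)$. We apply the
Poonen-Zhang theorem to the pairs $(a,\sigma a)$ of Galois conjugates.

If $\ell$ is not inert in the CM order of $s$, then a Hecke correspondence
of level $\ell$ or $\ell^2$ joins $s$ to some $\sigma s$. The pair
$(a,\sigma a)$ then lies on a coset that induces this correspondence. That
is impossible, because isogenies have abelian monodromy, while Hecke
correspondences have perfect monodromy.

So $\ell$ is inert, and $s$ has bounded local degrees above $\ell$. The
pairs with $\sigma s=s$ show that the same is true of $a$. Differences of
conjugates of $a$ now have small height and bounded local degrees, which
makes them torsion of bounded order. Hence $s$ has bounded degree, and
only finitely many CM points do.

\section{Proofs of the results}
\label{S:proofs}

For a number field $k$ we write $G_k:=\Gal(\Qbar/k)$. Once a prime $\ell$
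is chosen, we fix an embedding $\Qbar\subset\Qbar_\ell$ and write
$\Q_{\ell^2}$ for the unramified quadratic extension of $\Q_\ell$.

\subsection{Review of the results used}

\begin{theorem}[Mordell-Lang plus Bogomolov]
\label{T:MLB}
Let $V$ be a closed subset of an abelian variety $A$, and let
$\Gamma\le A$ have finite rank. For some $\epsilon>0$, the set
$V\cap\Gamma_\epsilon$ is covered by finitely many cosets contained in $V$.
\end{theorem}

See \cite[Corollary~9]{Poonen} and~\cite[Theorem~1.2]{Zhang2000}. By
noetherian induction, this is equivalent to the case of
Theorem~\ref{T:main} in which $X$ lies over a single CM point.

Until Section~\ref{S:end}, let $S$ be of level one. Thus $S$ is either the
projective $j$-line or $\OO_D^1\backslash\mathcal H$, where $\OO_D^1$ is
the group of units of reduced norm $1$. We give $S$ its canonical model
over $\Q$. The letter $\ell$ denotes a prime $\ge5$, assumed in the second
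case to be unramified in $D$. For $n\in\{\ell,\ell^2\}$ let
$T_n\subset S\times S$ be the cyclic Hecke correspondence of level $n$.
Let $T_1$ be the diagonal. We use the following classical facts, in which
$n\in\{\ell,\ell^2\}$.

\begin{enumerate}
\item[(F1)] The curve $T_n$ is irreducible. Its first projection to $S$
has degree greater than $1$, and the group of its Galois closure over
$\Qbar(S)$ is a quotient of $\SL_2(\Z/n\Z)$.
\item[(F2)] To each $s\in\CM$ is attached an order $\OO$ in an imaginary
quadratic field $K$, and $K(s)$ is the ring class field of $\OO$. In
particular $[K(s):K]=\#\Pic\OO$.
\item[(F3)] If $\OO$ has an invertible ideal $\fa$ with
$\OO/\fa\simeq\Z/n\Z$, then $(s,\sigma s)\in T_n$ for some
$\sigma\in G_\Q$.
\item[(F4)] Only finitely many CM points have degree below a given bound.
\end{enumerate}

For the $j$-line, $T_n$ is the birational image of $X_0(n)$, and (F1) holds
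because $X(n)$ covers $X_0(n)$. Fact (F2) is~\cite[Theorem~11.1]{Cox}. For
(F3), write $s=j(\C/\fb)$. The isogeny $\C/\fb\to\C/\fa^{-1}\fb$ is cyclic
of degree $n$, and the two $j$-invariants are
conjugate~\cite[Proposition~13.2]{Cox}.

For a Shimura curve, $T_n$ consists of the pairs $([\tau],[\beta\tau])$
with $\beta\in\OO_D\setminus\ell\OO_D$ of reduced norm $n$. Fact (F1) holds
as before, since $\OO_D^1$ is dense in $\SL_2(\Z_\ell)$ by strong
approximation~\cite[Chapter~28]{Voight}. Facts (F2) and (F3), with
$\OO=K\cap\OO_D$, are Shimura's reciprocity law;
see~\cite[Appendix]{GR} for arbitrary orders. Explicitly,
$\fa\OO_D=\beta\OO_D$ for some $\beta$ as above, and $[\bar\beta\tau]$ is a
conjugate of $s=[\tau]$.

In both cases each order belongs to finitely many points. So (F4) follows
from (F2) and Heilbronn's theorem that
$\#\Pic\OO\to\infty$; see~\cite{Heilbronn}, and~\cite[Theorem~7.24]{Cox}
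for non-maximal orders.

\subsection{Two lemmas at the prime $\ell$}

\begin{lemma}
\label{L:dichotomy}
Let $s\in\CM$. Then $(s,\sigma s)\in T_\ell\cup T_{\ell^2}$ for some
$\sigma\in G_\Q$, or else $s\in S(\Q_{\ell^2})$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the discriminant of $\OO$. A primitive quadratic form
$(n,b,c)$ of discriminant $\Delta$ with $n>0$ gives an invertible ideal
$\Z n+\Z(-b+\sqrt\Delta)/2$ with quotient
$\Z/n\Z$~\cite[Theorem~7.7]{Cox}. If $\Delta=\ell^2\Delta'$, choose
$b\equiv\Delta'\pmod 2$ with $b^2\not\equiv\Delta'\pmod\ell$, and take the
form $(\ell^2,\ell b,(b^2-\Delta')/4)$. If $\ell^2\nmid\Delta$ and $\Delta$
is a square (possibly zero) modulo $\ell$, choose $b$ with
$b^2\equiv\Delta\pmod{4\ell}$, and take $(\ell,b,(b^2-\Delta)/4\ell)$. Both
forms are primitive, so (F3) gives the first alternative.

Otherwise $\ell$ is inert in $K$ and prime to the conductor of $\OO$. The
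prime $\ell\OO_K$ is generated by a rational integer, so it splits
completely in the ring class field $K(s)$. Hence $K(s)\subset\Q_{\ell^2}$.
\end{proof}

\begin{lemma}
\label{L:gap}
Let $A$ and the line bundle defining $h$ be defined over a number field
$k$. Let $L\subset\Qbar_\ell$ be a finite extension of $k\Q_\ell$. There is
an integer $m\ge1$ with the following property: if all $G_k$-conjugates of
$z\in A$ lie in $A(L)$, and $h(z)<1/m^2$, then $mz=0$.
\end{lemma}

\begin{proof}
Embed $A$ in $\PP^M$ over $k$ by the $e$-th power of the line bundle, for
some $e$, with origin at $(1:0:\cdots:0)$. The Weil height $h_W$ differs
from $eh$ by a bounded function. So we may fix $\eta\in(0,1)$ such that
$h_W(x)\ge\log(1/\eta)/[k:\Q]$ implies $h(x)\ge1$. The points
$(1:y_1:\cdots:y_M)$ with all $|y_i|_\ell\le\eta$ form a neighborhood of
$0$ in the profinite group $A(L)$. This neighborhood contains an open
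subgroup; let $m$ be its index.

If $mz\ne0$, then $mz$ has a coordinate $y_i\ne0$, and all
$G_k$-conjugates of $y_i$ have absolute value at most $\eta$. Therefore
\[
  h_W(mz)\ge h_W(y_i)=h_W(1/y_i)\ge\frac{\log(1/\eta)}{[k:\Q]}.
\]
This gives $m^2h(z)=h(mz)\ge1$, contrary to assumption.
\end{proof}

\subsection{Cosets and Hecke correspondences}
\label{S:cosets}

In this subsection $X\subset S\times A$ is closed and irreducible, maps
onto both factors, and has dimension $\dim A$. Let $d$ be the degree of
$X\to A$. The {\em algebraic part} of a field extension $F'/F$ is the
algebraic closure of $F$ in $F'$. Let $r$ be the degree of the algebraic
part of $\Qbar(X)/\Qbar(S)$; it is finite.

Each $\sigma\in G_\Q$ gives a conjugate variety
$X^\sigma\subset S\times A^\sigma$. Define
\[
  V_n^\sigma:=\{\,(a,a') \mid (s,a)\in X \text{ and } (s',a')\in X^\sigma
  \text{ for some } (s,s')\in T_n\,\}.
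\]
This set is closed in $A\times A^\sigma$, because $S$ is projective. Call a
coset in $A\times A^\sigma$ {\em dominant} if it maps onto both factors.

\begin{lemma}
\label{L:Hecke}
If $\ell>\max(d,r)$ and $n\in\{\ell,\ell^2\}$, then $V_n^\sigma$ contains no
dominant coset.
\end{lemma}

\begin{proof}
Suppose that $C\subseteq V_n^\sigma$ is a dominant coset. Let $(a,a')$ be
its generic point, with values in an algebraic closure of $\Qbar(C)$.
Choose $(s,s')$ over that field as in the definition of $V_n^\sigma$. By
dominance, $a$ and $a'$ are generic points of $A$ and $A^\sigma$. Hence
$(s,a)$ and $(s',a')$ are generic points of $X$ and $X^\sigma$, and
$(s,s')$ is a generic point of $T_n$. Let $P$ be the minimal polynomial of
a primitive element of $\Qbar(s,s')/\Qbar(s)$, and let $G$ be its Galois
group. By (F1), $\deg P>1$ and $G$ is a quotient of $\SL_2(\Z/n\Z)$.

The elementary matrices generate $\SL_2(\Z/n\Z)$. They have $\ell$-power
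order, so they act trivially on any set with fewer than $\ell$ elements.
They are also commutators, as one sees by conjugating them by
$\operatorname{diag}(2,1/2)$ and using $\ell\ge5$. Thus $G$ has no proper
subgroup of index less than $\ell$, and no nontrivial abelian quotient. It
follows that an extension of the ground field leaves the Galois group of
$P$ equal to $G$ if its algebraic part is abelian or has degree less than
$\ell$.

Apply this to each step of the tower
\[
  \Qbar(s)\subseteq\Qbar(s,a)\subseteq\Qbar(s,a,a')\subseteq\Qbar(s,a,a',s').
\]
The algebraic part of the first step has degree $r$, and the third step
has degree at most $d$. For the second, choose origins so that $C\to A$ is
a homomorphism. It is then a quotient by an abelian subvariety followed by
an isogeny. So $\Qbar(a,a')$ is a regular extension of a finite abelian
extension of $\Qbar(a)$. This remains true after adjoining $s$, which is
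algebraic over $\Qbar(a)$. Hence the second step has abelian algebraic
part.

Thus $P$ has group $G$ over the top field, and so is irreducible there.
But it has a root in that field, a contradiction.
\end{proof}

\begin{lemma}
\label{L:diagonal}
Suppose that $X$ is not stable under translation by any nonzero abelian
subvariety of $A$. If $C\subseteq V_1^{\id}$ is a dominant coset, then the
first projection $C\to A$ is finite.
\end{lemma}

\begin{proof}
The fibers are translates of one algebraic subgroup of $A$; let $B$ be its
identity component. Take $(a,a')\in C$ such that only finitely many $s$
satisfy $(s,a)\in X$. Since $\{a\}\times(a'+B)\subseteq V_1^{\id}$, the
fibers of $X$ over these $s$ cover $a'+B$. By irreducibility,
$\{s\}\times(a'+B)\subseteq X$ for one of them. The points $a'$ obtained in
this way are dense in $A$, because $C$ is dominant. So the closed subset
$\bigcap_{b\in B}(X-b)$ of $X$ maps onto $A$. As $\dim X=\dim A$, this
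subset is all of $X$. Thus $B$ stabilizes $X$, and $B=0$.
\end{proof}

\subsection{Proof of the theorem}
\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T:main}]
{\em Step 1: reductions.}
Let $S'$ and $A'$ be the images of $X$ in $S$ and $A$. By
Theorem~\ref{T:MLB}, $A'$ is a coset. It remains to prove that
\begin{equation}
\label{E:dim}
  \dim X=\dim S'+\dim A'.
\end{equation}
Applying a finite morphism to $S'$ or $A'$ does not affect~\eqref{E:dim},
so we may assume that $S$ has level one. A homomorphism $\pi\colon A\to B$
multiplies N\'eron-Tate heights by at most a constant, so the image of $X$
in $S\times B$ satisfies the hypothesis of the theorem for $\pi(\Gamma)$.

Take a counterexample to~\eqref{E:dim} with $g:=\dim A$ minimal. If $A'$
were a translate of an abelian subvariety $B\ne A$, Poincar\'e reducibility
would give $\pi\colon A\to B$ finite on $A'$, and hence a smaller
counterexample. So $A'=A$, and the failure of~\eqref{E:dim} means that
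$S'=S$ and $\dim X=g$. No nonzero abelian subvariety $B$ stabilizes $X$,
since $X/B\subset S\times A/B$ would be a smaller counterexample. Thus
Section~\ref{S:cosets} applies. Fix a prime $\ell$ as in
Lemma~\ref{L:Hecke}.

The group $\Gamma$ lies in the division hull of a finitely generated group
$\Lambda$, and we enlarge it to that hull. Let $k$ be a number field over
which $A$, $X$, the line bundle and the points of $\Lambda$ are defined.
Each $\rho\in G_k$ preserves $h$ and moves the elements of $\Gamma$ by
torsion points. Hence for every $\epsilon>0$ the set $\Gamma_\epsilon$ is
$G_k$-stable, and
\begin{equation}
\label{E:small}
  h(\rho a-a)\le4\epsilon
  \qquad\text{for all $a\in\Gamma_\epsilon$ and $\rho\in G_k$.}
\end{equation}

{\em Step 2: pairs of conjugates.}
The set $V_n^\sigma$ and the group $\Gamma\times\sigma\Gamma$ depend on
$\sigma$ only through $\sigma|_k$. Apply Theorem~\ref{T:MLB}, with these
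groups, to the finitely many sets $V_1^{\id}$, $V_\ell^\sigma$,
$V_{\ell^2}^\sigma$. We obtain one $\epsilon>0$, and finitely many cosets
in each of these sets that cover its intersection with
$\Gamma_\epsilon\times\sigma\Gamma_\epsilon$.

Each non-dominant coset on the list has a proper closed image in $A$ or in
$A^\sigma$. So there is a dense open $G_k$-stable set $U\subseteq A$ such
that the sets $U\times\sigma U$ miss all of these non-dominant cosets.
Shrink $U$ so that the fibers of $X$ over it have at most $d$ points. Put
$Z:=U\cap\Gamma_\epsilon$, a $G_k$-stable set. Lemmas \ref{L:Hecke}
and~\ref{L:diagonal} give, respectively:
\begin{enumerate}
\item[(i)] If $a\in Z$ and $\sigma\in G_\Q$, then
$(a,\sigma a)\notin V_\ell^\sigma\cup V_{\ell^2}^\sigma$.
\item[(ii)] There is a constant $c$ such that, for each $a\in Z$, at most
$c$ points $a'\in Z$ satisfy $(a,a')\in V_1^{\id}$.
\end{enumerate}

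{\em Step 3: bounding the degree.}
The local field $k\Q_{\ell^2}$ has finitely many extensions of degree at
most $c$ in $\Qbar_\ell$. Let $L$ be their compositum, and let $m$ be given
by Lemma~\ref{L:gap}. Put $\delta:=\min(\epsilon,1/(5m^2))$.

Let $(s,a)\in X$ with $s\in\CM$ and $a\in U\cap\Gamma_\delta$. Since
$(\sigma s,\sigma a)\in X^\sigma$ for all $\sigma$, statement (i) excludes
the first alternative of Lemma~\ref{L:dichotomy}. So $s\in S(\Q_{\ell^2})$.
Every conjugate $a'$ of $a$ over $k(s)$ lies in $Z$ and satisfies
$(s,a')\in X$, so $[k(s,a):k(s)]\le c$ by (ii). Hence $a\in A(L)$. The same
reasoning applies to every $G_k$-conjugate of $(s,a)$.

For $\rho\in G_k$, all $G_k$-conjugates of $\rho a-a$ therefore lie in
$A(L)$. By~\eqref{E:small} we have $h(\rho a-a)\le4\delta<1/m^2$, so
Lemma~\ref{L:gap} gives $m(\rho a-a)=0$. Thus $[k(a):k]\le m^{2g}$, and
\[
  [k(s):k]\le d\,m^{2g}.
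\]
By (F4), this leaves finitely many possibilities for $s$. So
$X\cap(\CM\times\Gamma_\delta)$ lies in the union of the preimage of
$A\setminus U$ and finitely many fibers of $X\to S$. It is then not dense
in $X$, contrary to hypothesis.
\end{proof}

\end{document}
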